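# Does the Planck Phase End in a Jump? A Proof in Regge Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Samuel suggested that gravity leaves its strongly fluctuating regime through a first-order transition at which the gravitational Wilson loop jumps. We prove that four-dimensional Euclidean Regge gravity, with the action, lattice and measure used in simulations and a small fatness cutoff, has a first-order transition. The Wilson loop falls exponentially throughout the strong-coupling phase. For generic cutoffs that also restrict the tetrahedra, we locate the transition asymptotically and prove that the loop jumps to nearly one. The phase so reached is not a smooth spacetime.

---

The matter in the early universe changed its state several times as it cooled. Geometry may have done the same. To test this, Samuel [1] proposed an order parameter $O(P)$, the averaged trace of the Levi-Civita transporter around circles of perimeter $P$. He found it to be close to one in a Friedmann universe and guessed that it is exponentially small in the Planck epoch. From the mismatch he inferred, non-rigorously, a first-order transition.

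Our aim is to prove the transition, the falloff and the jump, starting from the Einstein action in four dimensions. We use Regge's discretization [2], for which a transition has long been seen numerically [3–5].

Cut $\mathbb R^4$ along the *walls* on which one of the ten forms $x_i$, $x_i-x_j$ is an integer. This gives the usual triangulation, with 15 edges and 24 simplices per vertex. The tetrahedra will be called *faces*. Give a vertex the type $\sum x_i \bmod 5$. Each simplex has one vertex of each type, and its geometry is fixed by ten squared lengths $q_{ij}$.

Let $V$ be the volume of a simplex. Let $A_{ij}$ and $\theta_{ij}$ be the area and dihedral angle of the triangle that omits $i$ and $j$. This triangle lies in $N_{ij}$ simplices and the edge $ij$ in $n_{ij}$ simplices, where $(N_{ij},n_{ij})=(6,24)$ if $i-j\equiv\pm1$ and $(4,12)$ otherwise. Regge's sum of areas times deficit angles is therefore the sum over simplices of

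$$R=\sum_{i<j}A_{ij}\left(\frac{2\pi}{N_{ij}}-\theta_{ij}\right).\tag{1}$$

After the cosmological coupling $\lambda$ is scaled to one, the path integral is

$$Z=\int\prod_e q_e^{\alpha-1}dq_e\prod_s\chi_s\,e^{kR_s-V_s},\qquad k=\frac1{8\pi G_N\sqrt\lambda},\qquad 0<\alpha\le1 .\tag{2}$$

The factor $\chi$ is the indicator of Euclidean simplices that obey

$$\phi\equiv V/\Phi^2\ge f,\qquad \text{volume of each face}\ge b\,(\text{its longest edge})^3 .\tag{3}$$

Here $f>0$ and $0\le b\le1/40$. The size $\Phi$ is either $\max q_{ij}$ or $\sum a_{ij}q_{ij}$ with $a_{ij}>0$. The choice $b=0$, $\Phi=\max q_{ij}$ is the cutoff of ref. [5], and $\alpha=1$ is the uniform measure.

To fix the boundary terms, let $\nu$ be the probability measure proportional to $q^{\alpha-1}(1+q)^{-2}dq$, and put

$$m=\chi\prod_{i<j}(1+q_{ij})^{2/n_{ij}},\qquad w=m\,e^{kR-V}.$$

The function $w$ is bounded. In the box $\Lambda_n=[0,n]^4$ we use the measure $\prod_e\nu(dq_e)\prod_s w_s$, which agrees with Eq. (2) in the interior up to normalization. Let $p(k)=\lim(24n^4)^{-1}\log Z$, a convex function of $k$. A *state* $\langle\ \rangle$ is any weak limit of the normalized measures, averaged over translations in $5\mathbb Z^4\cap\Lambda_n$.

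Take a round circle $\mathcal C\subset\mathbb R^4$ that meets no triangle and has perimeter $P\ge1$ in lattice units. Unfolding the simplices along it gives the Levi-Civita transporter $T(\mathcal C)$. The order parameter is

$$O(P)=\left\langle\tfrac14\operatorname{Tr}T(\mathcal C)\right\rangle .$$

Our bounds hold for each circle and each state, and so for any average over circles.

Write $L=\log(1/f)$ and $\tau=5\alpha/16$. Positive constants $c,C,\mu$ do not depend on $f$, $k$ or $P$. For all sufficiently small $f$ the following statements hold.

**(I)** *There is a first-order transition at a coupling $k_c$, with*

$$c\sqrt{fL}\le k_c\le C\sqrt{fL},\qquad p'(k_c+)-p'(k_c-)\ge c\sqrt{L/f}.\tag{4}$$

**(II)** *For every $0\le k<k_c$,*

$$|O(P)|\le Ce^{-\mu P}.\tag{5}$$

**(III)** *Let $b>0$ and $\Phi=\sum a_{ij}q_{ij}$. Let $\rho$ be the maximum of $R$ over simplices with $V=0$ and $\Phi=1$ that obey the face condition. For Lebesgue-almost every $(b,a_{ij})$,*

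$$k_c=\frac{2+o(1)}{\rho}\sqrt{(1-\tau)fL}\quad(f\to0),\qquad O(P)\ge1-CP^2f^{c}\quad\text{for every }k>k_c .\tag{6}$$

Under the conditions of (III), then, $O(P)$ jumps at $k_c$ from nearly zero to nearly one whenever $1\ll P\ll f^{-c/2}$.

The proofs use three estimates, which are derived in the Appendix. For a bounded function $F\ge0$ of one simplex, define

$$\|F\|=\lim_{n\to\infty}\Big(\int\prod_e d\nu\prod_{s\subset\Lambda_n}F(q_s)\Big)^{1/24n^4},\qquad [F]=\frac{\|wF\|}{\|w\|}.$$

Thus $p=\log\|w\|$. The functional $\|\cdot\|$ is monotone and countably subadditive, and it is bounded by the $L^{24}(\nu)$ norm. The first estimate is a chessboard inequality. For distinct simplices $s$,

$$\Big\langle\prod_sF_s(q_s)\Big\rangle\le\prod_s[F_s].\tag{7}$$

The second measures the entropy cost of degeneracy. If $V$ and $\phi$ are fixed to within a factor of two on a set $E$, then

$$\|m1_E\|\le CV^\tau\phi^\gamma,\qquad\gamma=\begin{cases}\alpha/60,&b=0,\\1-\tau,&b>0.\end{cases}\tag{8}$$

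The third measures the gain in action. Suppose that some simplex with $V=0$, $\Phi=1$ and $R=r>0$ obeys the face condition strictly. Then for each $\eta>0$, small $f$ and all $k\ge0$,

$$\|w\|\ge c_\eta\max\left\{1,\ f^{1-\tau}e^{(1-\eta)r^2k^2/4f}\right\}.\tag{9}$$

Such a simplex exists. Put one vertex at the center of a regular unit tetrahedron formed by the other four. Its smallest faces have volume $\sqrt2/48>1/40$. The angles are $0$ on the four outer triangles and $\pi$ on the six inner ones, so before rescaling

$$R=\pi\left(\frac53\cdot\frac{\sqrt3}4-\frac72\cdot\frac{\sqrt2}8\right)>0 .$$

*We first establish the transition.* Put $t=k^2/f$. By Eq. (9) there is a $C_2$ such that $\|w\|\ge1/f$ for $t\ge C_2L/2$. Assume for now that $t\le C_2L$.

Call a simplex *small* if $\Phi\le f^{-1/10}$, *collapsed* if $kR\ge\gamma L/10$, and *bad* if it is neither. Since $|R|\le C\Phi$, small simplices have $|kR|\le1$, and all allowed simplices have

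$$|kR|\le C\sqrt{tV}\le C't+V/2 .\tag{10}$$

A small simplex cannot share a face with a collapsed one. Indeed, the edges of its faces are at most $a=Cf^{-1/20}$. If a neighbor has longest edge $\ell$, then $cf\ell^4\le V\le\ell a^3$, so $\ell\le Caf^{-1/3}$. Every triangle of the neighbor has an edge in the common face. Hence the neighbor has $|R|\le Ca\ell\le Cf^{-13/30}$, and again $|kR|\le1$.

A simplex that is not small has $\phi\le Vf^{1/5}$. Summing Eq. (8) over dyadic values of $V$ and $\phi$ gives

$$\|me^{-V/2}\|\le C,\qquad\|me^{-V/2}1_{\rm not\ small}\|\le Cf^{\gamma/5}.\tag{11}$$

Let $\delta=Cf^{\gamma/10}$. Equations (9)–(11) show that, for a suitable $c_1>0$,

$$[1_{\rm bad}]\le\delta,\qquad[1_{\rm collapsed}]\le\delta\ \ (t\le c_1L),\qquad[1_{\rm small}]\le\delta\ \ (t\ge C_2L/2).\tag{12}$$

Call a unit cube bad if it contains a bad simplex, and group touching bad cubes into clusters. By Eq. (7), $j$ given cubes are all bad with probability at most $(24\delta)^j$. All clusters are therefore finite almost surely.

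Call a cube *covered* if it lies in the bounding box of a cluster. At most $C^j$ possible clusters of size $j$ cover a given cube. If the cubes of a set $X$ have distinct values of one coordinate, such a cluster covers at most $j$ of them. Covering $X$ thus requires disjoint clusters of total size at least $|X|$, each assigned to a different cube of $X$. Summing over these families gives

$$\operatorname{Prob}(X\text{ is covered})\le(C\delta)^{|X|}.\tag{13}$$

By the binomial bound and the Borel–Cantelli lemma, covered cubes almost surely have upper density at most $C\delta$ along a fixed row of cubes.

The cubes that touch a finite cluster and can be reached from infinity through face-adjacent cubes outside it form a face-connected set [6]. None of them is bad. A path between two uncovered cubes can therefore be rerouted around every cluster. It follows that the simplices of the uncovered cubes are either all small or all collapsed. We call them the *sea*. By Eqs. (7) and (12) and the same density bound, the sea is small for $t\le c_1L$ and collapsed for $t\ge C_2L/2$.

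Now average over the simplices of the row. For any function $G$, Eq. (7) and Markov's inequality show that the upper limit of the averages of $G$ is almost surely at most $\log[e^G]$. Taking $G=\pm\epsilon R$ with $\epsilon\to0$, we find that all limit points of the averages of $R$ lie between $p'(k-)$ and $p'(k+)$.

Next take $G=|kR|1_{V>C_3L}$, with $C_3$ so large that $2|kR|\le V/2$ on this set. Equations (9) and (11) give $[e^G]\le C$, so these simplices contribute a bounded amount to the average of $kR$. The other covered simplices have $|kR|\le CL$ and contribute at most $C\delta L$. The limiting averages of $kR$ are consequently at most a constant $C_4$ if the sea is small, and at least $\gamma L/20$ if it is collapsed.

Let $[k_-,k_+]$ be the interval on which $c_1L/2\le t\le C_2L$. Wherever $p'$ exists in this interval,

$$p'(k)\le\frac{C_4}{k_-}\qquad\text{or}\qquad p'(k)\ge\frac{\gamma L}{20k_+},\tag{14}$$

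according to the type of the sea. The ratio $k_+/k_-$ is independent of $f$, so the second bound far exceeds the first. The first case holds near $k_-$ and the second near $k_+$. Since $p'$ is monotone, it jumps across the gap at a single point $k_c$, with $c_1L\le t_c\le C_2L/2$. This proves (I).

For $k\ne k_c$ in the interval, both one-sided derivatives lie on the same side of the gap. Hence, in every state, the sea is almost surely small for $0\le k<k_c$ and collapsed for $k_c<k\le k_+$.

*Consider next the order parameter below $k_c$.* Fix a small $\delta_0>0$. There is a compact set $K$ of nondegenerate simplices, obeying the face condition strictly and independent of $f$, for which

$$[1_{{\rm small}\setminus K}]\le\delta_0 .\tag{15}$$

To see this, use Eq. (8) to discard the extreme values of $V$ and $\phi$. On the remaining small simplices $w$ is uniformly bounded, and the $L^{24}$ bound applies.

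We may take $P$ large. Each of the ten forms is sinusoidal on the circle, so all ten are monotone on some arc of length $P/20$. One coordinate changes by at least $P/80$ along this arc. Well away from its ends, choose $J\ge cP$ pieces, 50 units apart in that coordinate. Let each have length between 5 and 10 and begin and end at a face crossing. The two end faces of a piece have no common vertex.

The star of a vertex is the region where all ten forms differ from their values at the vertex by at most one. The arc therefore visits each star during a single interval. This has two consequences. First, each successive simplex of a piece brings in a new vertex, so the piece can be unfolded in $\mathbb R^4$ and its vertices moved independently. Second, the *inner* edges of the piece, those in neither end face, belong to no other simplex on the circle.

Let $U$ be the transporter across a piece, in frames attached to its end faces. Rotate the last face rigidly while holding the other vertices fixed. This changes only inner lengths, and it multiplies $U$ by an arbitrary small rotation. For no unit vector $v$, then, is $Uv$ constant on an open set of inner lengths. The average of $U$ over such a set has operator norm less than one.

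Divide the space of inner squared lengths of each piece into cubical cells, of a small side depending only on $K$. In finite volume, condition on the occupied cells and on all other lengths. The pieces are then independent, and the transporters between them are fixed orthogonal matrices.

Call a piece *regular* if every simplex containing one of its inner edges is in $K$. For a regular piece the whole cell is allowed, and the conditional law is at least a fixed multiple of the uniform law. By compactness, the conditional mean of $U$ has norm at most $1-c$. Hence

$$|O(P)|\le\left\langle(1-c)^{\text{number of regular pieces}}\right\rangle .$$

This passes to the limiting state if $K$ is chosen with a boundary of measure zero.

Since the sea is small, an irregular piece has nearby either a covered cube or a small simplex outside $K$. By Eqs. (7), (13) and (15), more than half of the pieces are irregular with probability at most

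$$2^J\left\{(C\delta)^{J/4}+(C\delta_0)^{J/4}\right\}.$$

Here $C$ does not depend on $K$, so this is at most $2^{1-J}$ for small $\delta_0$ and $f$. Thus $|O(P)|\le(1-c)^{J/2}+2^{1-J}$, which proves (II).

*It remains to describe the other phase.* Take $b>0$, so that $\gamma=1-\tau$, and allow any $k\ge0$. The face condition makes all edges of a simplex comparable. The shapes with $\Phi=1$, including those with $V=0$, form a compact set on which $R$ and the angles are continuous.

The number $1/\rho$ is the minimum of $\sum a_{ij}q_{ij}$ over degenerate simplices with $R=1$ that obey the face condition. It is concave in $a_{ij}$, and every minimizer is a supergradient. So for almost every $a_{ij}$ there is exactly one optimal shape $q^*$. Also $\rho$ is monotone in $b$, and so continuous at almost every $b$. At such a $b$, Eq. (9) holds with $r=\rho$. These are the two generic conditions in (III).

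Introduce

$$u=\frac{\rho^2k^2}{4f},\qquad y=\frac{R}{\rho\Phi}\sqrt{\frac f\phi},\qquad\text{so that}\qquad kR-V=2y\sqrt{uV}-V\le y^2u .$$

By compactness, $|y|\le C\sqrt{f/\phi}$ and $y\le1+o(1)$ as $f\to0$. Fix a small $\xi<1/10$. Equation (9) implies

$$\|w\|\ge c\left(f^\gamma e^{(1-\xi)u}\right)^\beta\qquad(0\le\beta\le1).\tag{16}$$

Call a simplex *extremal* if $u\ge1$ and $kR-V\ge(1-4\xi)u$. Those that are neither small nor extremal are of two kinds.

If $u<1$ or $\phi\ge f^{1-\xi}$, then $kR-V\le2y^2u-V/2\le u/30+C-V/2$. By Eq. (11) these simplices contribute at most $Cf^{\gamma/5}e^{u/30}$ to the norm. Divide by Eq. (16) with $\beta=1/10$.

Otherwise $kR-V\le\min\{(1-4\xi)u,\ Cu-V/2\}$. By Eq. (8) the contribution is at most $Cf^{\gamma(1-\xi)}u^\tau e^{(1-4\xi)u}$. Divide by Eq. (16) with $\beta=1-2\xi$. The two cases together give, for all $k\ge0$,

$$[1_{\text{neither small nor extremal}}]\le Cf^{\gamma\xi}.\tag{17}$$

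An extremal simplex has $y\ge1-4\xi$, and therefore

$$\phi\le Cf,\qquad R/\Phi\ge(1-4\xi)\rho .\tag{18}$$

Equation (8) now gives $\|w1_{\rm extremal}\|\le Cf^\gamma u^\tau e^{(1+o(1))u}$, while Eq. (11) gives $\|w1_{\rm small}\|\le Ce^{\sqrt u}$. Fix $\epsilon>0$ and compare these with Eq. (9). Extremal simplices have probability at most a positive power of $f$ when $u\le(1-\epsilon)\gamma L$. The same is true of small simplices when $u\ge(1+\epsilon)\gamma L$.

But a given simplex is small with probability at least $1-C\delta$ below $k_c$, and at most $C\delta$ on $(k_c,k_+]$. With Eq. (17), this forces $u_c/\gamma L\to1$, which is the first part of Eq. (6). Since $u\ge2u_c$ beyond $k_+$, it also follows that for every $k>k_c$ a given simplex is extremal with probability at least $1-f^c$.

For small $\xi$ and $f$, Eq. (18) and uniqueness place every extremal shape close to $q^*$, whose angles $\theta^*_{ij}$ are $0$ or $\pi$. If $v_i$ is the volume of the face opposite $i$, then

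$$\sin\theta_{ij}=\frac{4VA_{ij}}{3v_iv_j}\le Cf .$$

A triangle surrounded by extremal simplices therefore has the deficit angle

$$2\pi-N_{ij}\theta^*_{ij}+O(f)\ \in\ \{2\pi,\,-2\pi,\,-4\pi\}+O(f).\tag{19}$$

The transporter around it is within $Cf$ of the identity.

The circle bounds a disk which, in general position, crosses at most $CP^2$ triangles. The matrix $T(\mathcal C)$ is a product of conjugates of their transporters. Outside an event of probability $CP^2f^c$, it is within $CP^2f$ of the identity. This completes the proof of (III).

The behavior that ref. [1] anticipated is thus realized, but its interpretation needs care. Above $k_c$ a single shape dominates and $O(P)$ is close to one. Yet by Eq. (19) almost every triangle carries one or two full turns of curvature, which the transporter cannot see. A value of $O(P)$ near one does not certify a classical spacetime.

Equations (4) and (11) also bear on Berg's proposal [3] that entropy tames the unbounded Einstein action. Entropy does suppress collapse, uniformly in $f$, at $k=0$. However, the equilibrium phase in which it does so shrinks like $\sqrt{f\log(1/f)}$. This suggests that the cutoff-independent phase observed at fixed $k>0$ in ref. [5] is metastable.

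Several questions are left open. The theory is Euclidean and has a fixed triangulation, and no continuum limit is taken. Increasing $k$ is only an analogue of cooling the universe, and $P$ is a lattice length rather than the proper length of ref. [1]. Equation (5) is an upper bound and does not decide between a perimeter law and an area law. For $b=0$ we have not determined $O(P)$ above $k_c$.

We know of no earlier proof of a transition in the theory of Eq. (2). The evidence that it is of first order was numerical [4,5]. Gravitational Wilson loops have been studied perturbatively by Modanese [7] and numerically in causal triangulations by Ambjørn, Görlich, Jurkiewicz and Loll [8]. Hamber and Williams [9] argued for an area law at strong coupling by assuming that the transport matrices fluctuate independently. No such assumption enters Eq. (5).

Our methods descend from the chessboard estimates of ref. [10], the energy–entropy argument of Kotecký and Shlosman [11], and the forbidden-gap argument of Biskup and Kotecký [12]. Reflection positivity in lattice gravity was studied in ref. [13]. Chessboard estimates are normally proved on a torus, and Hadas and Peled [14] carried them from there to infinite volume. We need all the reflections of the triangulation, so we work directly in infinite space. The argument extends to an affine group the folding method that Conlon and Lee [15] developed for finite reflection groups.

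## Appendix

Here we prove Eqs. (7)–(9).

*The chessboard inequality.* The triangulation is the Coxeter complex of the affine Weyl group $W$ of type $\tilde A_4$. This group is generated by reflections in the walls, preserves vertex types, and acts simply transitively on simplices. The limit defining $\|F\|$ exists by the usual subadditivity argument: fill a large box with separated smaller ones, and bound $F$ by its supremum in the corridors. We claim that for any finite set of simplices

$$\int\prod_ed\nu\prod_sF_s(q_s)\le\prod_s\|F_s\|.\tag{A1}$$

By homogeneity it is enough to take a finite family of functions with $\|F\|<1$ and to show that the left side is at most one. A *coloring* $\sigma$ assigns members of the family to a finite number $|\sigma|$ of simplices. Let $Z(\sigma)$ be the corresponding integral, and set

$$M=\sup_\sigma\frac{\log Z(\sigma)}{|\sigma|}<\infty,\qquad\Delta(\sigma)=M|\sigma|-\log Z(\sigma)\ge0 .$$

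Suppose that $M>0$. For a finite set $B$ of simplices, let $N_B(\sigma)$ count the $g\in W$ for which all of $gB$ carries a single color. Call $B$ *costly* if $\Delta\ge\kappa N_B$ for some $\kappa>0$ and all colorings.

A large box $B=\Lambda_n$ is costly. Take $n$ so large that each single color has $Z\le1$ on $B$. Among the monochromatic copies of $B$, select $j\ge N_B/C_n$ that do not touch each other. Remove the colors from the at most $Cjn^3$ outside simplices that touch them, at the price of a bounded factor each. The integral then factorizes, and

$$\log Z(\sigma)\le Cjn^3+M\left(|\sigma|-24jn^4\right).$$

Hence $\Delta\ge j$ for large $n$.

A *slab* $S$ is the region between two neighboring parallel walls. Let $\pi_S$ fold space onto $S$ by reflections in that family of walls. We show next that if $B$ is costly, so is $B'=\pi_{S_0}B$ for any slab $S_0$.

Integrate the factors belonging to a slab $S$ over the edges that are not in its two walls. The result is the bounded nonnegative kernel of an operator $\mathcal T_S$ between the $L^2(\nu)$ spaces of the walls. For each of the ten directions, $Z(\sigma)\le\prod_S\|\mathcal T_S\|_{\rm op}$, the product being over slabs of that direction.

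Let $\sigma_{S,l}$ be the coloring $\sigma\circ\pi_S$ restricted to $2l$ consecutive slabs, beginning with $S$. Because the kernel is bounded and nonnegative,

$$\|\mathcal T_S\|_{\rm op}^{2l+2}\le\operatorname{Tr}(\mathcal T_S\mathcal T_S^*)^{l+1}\le C_\sigma\left(1,(\mathcal T_S\mathcal T_S^*)^l1\right)=C_\sigma Z(\sigma_{S,l}).$$

Consequently

$$M|\sigma\cap S|-\log\|\mathcal T_S\|_{\rm op}\ \ge\ \limsup_l\frac{\Delta(\sigma_{S,l})}{2l}\ \ge\ \kappa\limsup_l\frac{N_B(\sigma_{S,l})}{2l}.\tag{A2}$$

Suppose that $gB'$ is monochromatic in $\sigma$, and put $S=gS_0$. Then $\sigma\circ\pi_S$ is constant on $g'gB$ for each $g'$ in the group generated by the two walls of $S$. Of these copies, $2l-O(1)$ lie in the chosen slabs. For fixed $S$ the products $g'g$ are distinct, since that group acts freely on the parallel slabs. Summing Eq. (A2) over all slabs in all ten directions gives $10\Delta\ge\kappa N_{B'}$, as required.

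Finally, fix $s\in B$, and measure distance by the number of steps across faces. Any other simplex of $B$ lies outside some slab containing $s$. Folding onto that slab brings it strictly closer to $s$ and moves no simplex farther away. After finitely many folds we find that $\{s\}$ is costly. This means that $\Delta(\sigma)\ge\kappa|\sigma|$ for all $\sigma$, which contradicts the definition of $M$. Equation (A1) follows.

Expanding a sum and applying Eq. (A1) to each term gives subadditivity. Finner's inequality [16] states that if each of a set of independent variables enters at most 24 nonnegative factors, the mean of their product is at most the product of their $L^{24}$ norms. This gives the $L^{24}$ bound.

To obtain Eq. (7), take bounded $F_s$ and put $X=\prod F_s$, $z=\prod[F_s]$. Let $X_1,\dots,X_j$ be the translates of $X$ inside $\Lambda_n$ by a coset of a sublattice of $5\mathbb Z^4$, sparse enough to make them disjoint. Expanding the product and using Eq. (A1),

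$$\Big\langle\prod_i(1+\epsilon X_i)\Big\rangle_{\Lambda_n}\le e^{o(n^4)}(1+\epsilon z)^j .$$

Apply Jensen's inequality to the logarithm and divide by $j$. Average over cosets, let $n\to\infty$, and then let $\epsilon\to0$. The upper limit of the translation average of $\langle X\rangle_{\Lambda_n}$ is then at most $z$.

In particular, a one-simplex event $E$ has limiting probability at most a constant times $\nu(E)^{1/24}$. States therefore exist, and their one-simplex laws are absolutely continuous. Equation (7) follows for continuous $F_s$ by weak convergence, and for bounded $F_s$ by approximation in $L^{24}$. Monotone convergence extends it to all $F_s$ for which $wF_s$ is bounded.

*The entropy bound.* Let $h_i=4V/v_i$ be the five heights of a simplex, and put $H=\prod h_i$ and $h=\min h_i$. In units of $\sqrt\Phi$, all lengths and heights lie between $c\phi$ and $C$. Split $E$ into at most $C(1+|\log\phi|)^{15}$ classes in which each of them is fixed to within a factor of two. We bound the Lebesgue volume of the configurations whose simplices all lie in one class.

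Add the vertices in order of increasing $\sum x_i$. Apart from $O(n^3)$ boundary vertices, each new vertex brings 15 edges and the 24 simplices of the cube below it. Let its type be $i$.

Begin with one of these simplices. The four new squared lengths are functions of the position of the apex, with Jacobian $384V$. The apex is at height $h_i$. The barycentric coordinates of its foot are at most $v_j/v_i=h_i/h_j$ in magnitude, since projection does not increase volume. Use three of these coordinates, omitting the one with the smallest $h_j$. That height is at most $4h$, because no face is larger than the other four together. The four lengths thus range over a set of measure at most

$$CV\,h_iv_i\prod_{\text{three }j}\frac{h_i}{h_j}\le\frac{CV^2h_i^4h}{H}.\tag{A3}$$

Reach the other 23 simplices by crossing faces. Each of the remaining eleven edges first appears in a simplex whose other nine edges are known. Let the edge be $ij$, and let $d,d'$ be the distances of its ends from the plane of the opposite triangle. Then

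$$q_{ij}=\text{const}-2dd'\cos\theta_{ij},\qquad dd'\sin^2\theta_{ij}=h_ih_j .$$

Since $1-|\cos\theta|\le\sin^2\theta$, the variable $q_{ij}$ ranges over a set of measure at most $Ch_ih_j$.

Among these eleven edges, the types $j=i-1,\ i-2,\ i-3$ occur 3, 5 and 3 times. Over the five values of $i$ they contribute $H^{22}$, while Eq. (A3) contributes $V^{10}h^5/H$. The volume per five vertices, that is, per 120 simplices, is therefore at most

$$C\,V^{10}H^{21}h^5 .\tag{A4}$$

If $b>0$, all heights are comparable to $\phi\sqrt\Phi$ and all $q_e$ to $\Phi$. Equation (A4) becomes $C\phi^{120}\Phi^{75}$. With the factors $q_e^{\alpha-1}$, this is $C\phi\,\Phi^{5\alpha/8}=CV^\tau\phi^{1-\tau}$ per simplex.

If $b=0$, write $24V$ as the product of the distances of successive vertices from the affine span of the preceding ones. Each distance is at least the corresponding height. Starting from the vertex of least height gives $H\le24Vh$. Starting from the longest edge $\ell$ gives $h^3\ell\le24V$, so $h\le CV^{1/4}\phi^{1/12}$. Equation (A4) is then at most $CV^{75/2}\phi^{13/6}$.

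Up to a constant per edge, the Lebesgue volume of a class is at most $\prod q_e$. Including $\prod q_e^{\alpha-1}$ therefore gives at most the $\alpha$-th power of that volume. The result is $CV^\tau\phi^{13\alpha/720}$ per simplex. Since $13/720>1/60$, the sum over classes yields Eq. (8).

*The lower bound.* For $k\le1$, restricting all $q_e$ to $[1,1.01]$ gives $\|w\|\ge c$. For $k>1$ the second entry in Eq. (9) is the larger one, and for $u\equiv r^2k^2/4f<1$ it is the smaller. It is thus enough to prove the second bound for $u\ge1$.

Realize the given degenerate simplex by points $Y_0,\dots,Y_4\in\mathbb R^3$. To each lattice vertex $x$ of type $i$, assign a point $X_x$ within $\epsilon$ of $Y_i$. For an edge $e=xx'$, set

$$q_e=\sqrt{u/f}\ \left(|X_x-X_{x'}|^2+\kappa f^2(1+z_e)\right).\tag{A5}$$

At each new vertex, take $z_e=0$ for three new edges of its first simplex and $0\le z_e\le\epsilon$ for the other twelve. At boundary vertices, fix $X_x$ and let all the $z_e$ vary.

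The last term in Eq. (A5) adds a positive definite matrix to a positive semidefinite Gram matrix of rank three. Before the overall scaling, the squared volume is $\kappa f^2\{D+O(\epsilon)+O(f^2)\}$, where $D>0$ depends only on the $Y_i$. Choose $\kappa D$ slightly larger than one, and then choose $\epsilon$ small. For small $f$, all simplices obey Eq. (3), with $V$ close to $u$ and $kR$ close to $2u$ in ratio. Hence $kR-V\ge(1-\eta)u$.

The map from $(X,z)$ to $q$ is block triangular in the order of the vertices. The three special edges determine $X_x$ with a Jacobian bounded below, because the faces are nondegenerate. Each of the other twelve contributes $\kappa f^2$. The measure per vertex is consequently at least $c_\eta f^{24}(u/f)^{15\alpha/2}$. Its 24th root is at least $c_\eta f^{1-\tau}$, which proves Eq. (9).
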